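# The Petrov–Semenov operations by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrov and Semenov proved that the Chern character of the Morava $K$-theory $K(n)$ is $p$-integral and surjective in codimensions below $p^n$. They showed that the same holds in codimension $p^n$ after a correction, and that the resulting operations add like Witt vectors. We deduce their theorem from division with remainder by $v_n$ in the connective theory. A degree count replaces the geometric generators and the Riemann–Roch computations of the original proof.

## 1. The theorem

Let $X$ be a smooth connected quasi-projective variety over a field of characteristic zero. Fix a prime $p$ and an integer $n\ge1$. Put $q=p^n$, and let $v=v_n$ be a variable of degree $1-q$.

The Morava formal group law is $e(\ell(x)+\ell(y))$, where
$$\ell(t)=\sum_{j\ge0}p^{-j}\,v^{(q^j-1)/(q-1)}\,t^{q^j}$$
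and $e$ is the compositional inverse of $\ell$. It is a graded law over $\mathbb Z_{(p)}[v]$ (see [Haz]), and it becomes additive at $v=0$. Since $\ell(t)\equiv t+\frac vp t^q$ modulo $t^{q+1}$, we have
$$e(t)\equiv t-\frac vp\,t^q \pmod{t^{q+1}}. \tag{1}$$

Let $R$ be either $\mathbb Z_{(p)}[v,v^{-1}]$, or $\mathbb Z_{(p)}$ with $v=1$. We treat both cases at once. Morava $K$-theory is
$$K(n)(X)=\Omega^*(X)\otimes_{\mathbb L}R,$$
where $\Omega^*$ is algebraic cobordism and $\mathbb L$ is the Lazard ring. Its Chern character, whose definition is recalled in §3, is an $R$-algebra map
$$\mathfrak c\colon K(n)(X)\to \mathrm{CH}^*(X)\otimes R\otimes\mathbb Q .$$
Write $\mathfrak c_i$ for its component of codimension $i$.

Let $C$ be the image of $\mathrm{CH}^*(X)\otimes\mathbb Z_{(p)}$ in $\mathrm{CH}^*(X)\otimes\mathbb Q$. Then $S=C\otimes R$ is the ring of integral classes in the target of $\mathfrak c$. Write $S_i$ for its part of codimension $i$.

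If $v=1$, put $x^{[q]}=x^q$. If $v$ is a variable, take the power coefficientwise: $(\sum x_jv^j)^{[q]}=\sum x_j^qv^j$. The $q$-th power map of $C/pC$ is $\mathbb F_p$-linear, so in both cases
$$\Big(\sum_s r_sh_s\Big)^{[q]}\equiv\sum_s r_sh_s^q \pmod{pS}\qquad(r_s\in R,\ h_s\in C). \tag{2}$$
Define
$$\mathfrak b=\mathfrak c_q+\frac vp\,\mathfrak c_1^{[q]} .$$

Finally, let $W_q(S)$ be the set of $q$-tuples of elements of $S$, with the addition that makes the injective *ghost map*
$$w(z_1,\dots,z_q)=\Big(z_1,\dots,z_{q-1},\ z_q+\frac vp\,z_1^{[q]}\Big)$$
additive. By (2), the image of $w$ is a group, so this is well defined.

For $v=1$, the components of $w$ are the polynomials $w_m(z)=\sum_{d\mid m}a_{m/d}z_d^{m/d}$ with $m\le q$, where $\ell(t)=\sum a_it^i$. Thus $W_q(S)$ is the group of generalized Witt vectors of length $q$ attached to $\ell$ [Haz, §15.3].

**Theorem** (Petrov–Semenov [PS, Theorem 3.2]).

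1. For $0\le i<q$, the map $\mathfrak c_i$ takes values in $S_i$.
2. The map $\mathfrak b$ takes values in $S_q$.
3. Each of these maps is surjective. In fact, the map $(\mathfrak c_0,\dots,\mathfrak c_{q-1},\mathfrak b)\colon K(n)(X)\to S_0\times\dots\times S_q$ is surjective.
4. The map $(\mathfrak c_1,\dots,\mathfrak c_{q-1},-\mathfrak b)\colon K(n)(X)\to W_q(S)$ is a group homomorphism.

For $v=1$ we have $\mathfrak b=\mathfrak c_q+\frac1p\mathfrak c_1^q$, as in [PS]. The proof in [PS] uses two conventions that its statement leaves implicit: it sets $v=1$ when computing $\mathfrak b$, and it considers only the first $q$ Witt coordinates. Section 5 shows that the printed statement needs both. Our definition of $\mathfrak b$ also covers the case where $v$ remains a variable.

## 2. Previous proofs and what is new

I know of two earlier approaches.

**Petrov and Semenov** [PS] argue geometrically, in three steps.

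- They resolve the singularities of every subvariety $Z\subset X$. By the generalized degree formula [LM, Theorem 4.4.7], the classes $[\widetilde Z\to X]$ generate $K(n)(X)$.
- They evaluate $\mathfrak c$ on these classes by Riemann–Roch, expanding Todd classes and separating cases according to the codimension of $Z$.
- This leaves the divisors. They replace a resolved divisor by a first Chern class, using the comparison theorem $\Omega^*\otimes_{\mathbb L}\mathbb Z=\mathrm{CH}^*$. They then expand the difference in resolved subvarieties and apply the second step again.

**Sechin** [S1, S2] constructs Chern classes from $K(n)$ to $\mathrm{CH}^i\otimes\mathbb Z_{(p)}$ for all $i$. He proves a Cartan formula, and surjectivity for $i\le q$. His results are stronger, since they retain torsion and cover all codimensions, and we do not reprove them. They rest on Vishik's classification of operations [V] and on an inductive solution of the resulting equations.

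**The new contribution is the proof in §4.** We work before inverting $v$ and sort classes by degree instead of by support. In degrees at least $2$, the grading alone shows that the character has no denominators up to codimension $q$. In degrees at most $1$, we subtract a constant or a multiple of a first Chern class and divide by $v$, which raises the degree. The first two steps of [PS] disappear, as does the re-expansion in the third. Integrality and joint surjectivity are then read off from one formula.

Beyond the definitions of $K(n)$ and $\mathfrak c$, the only input is the comparison theorem, which [PS] also uses. Our inputs are therefore a proper subset of theirs. We take the foundations of $\Omega^*$, which themselves use resolution of singularities, as given in [LM].

The use of first Chern classes in codimension one comes from [PS]. The exact sequence (3) below is standard; for connective $K$-theory see [Cai] and [HM]. The relation between the $v$-adic filtration and the filtration by support is noted in [GLPS], but we do not need it.

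## 3. The connective theory and the character

Put
$$k^*(X)=\Omega^*(X)\otimes_{\mathbb L}\mathbb Z_{(p)}[v],\qquad\text{so that}\qquad K(n)(X)=k^*(X)\otimes_{\mathbb Z_{(p)}[v]}R .$$
For a line bundle $L$, write $\xi_L\in k^1(X)$ and $c_1(L)\in\mathrm{CH}^1(X)$ for its first Chern classes.

**Reduction modulo $v$.** The comparison theorem [LM, Theorem 1.2.19] states that the canonical morphism $\Omega^*\to\mathrm{CH}^*$ induces an isomorphism $\Omega^*\otimes_{\mathbb L}\mathbb Z\cong\mathrm{CH}^*$. Here $\mathbb L\to\mathbb Z$ classifies the additive law. Our law is additive at $v=0$, so for every $d\in\mathbb Z$ there is an exact sequence
$$k^{d+q-1}(X)\xrightarrow{\ v\ }k^d(X)\xrightarrow{\ \alpha\mapsto\bar\alpha\ }\mathrm{CH}^d(X)\otimes\mathbb Z_{(p)}\to0, \tag{3}$$
and $\bar\xi_L=c_1(L)$. We use the same notation for a Chow class and its image in $C$.

**Definition of $\mathfrak c$.** We recall the standard construction ([LM, §§4.1, 7.4], [Pan]). Let $\tau$ be the multiplicative characteristic class attached to the series $e(t)/t$, which is homogeneous of degree $0$. On $\mathrm{CH}^*\otimes\mathbb Q[v]$, keep the products and pull-backs, and replace the push-forward along a projective map $f\colon Y\to X$ by
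$$y\mapsto f_*\big(y\cdot\tau(f^*T_X-T_Y)\big).$$
The result is a graded oriented cohomology theory. Its first Chern class is $e(c_1(L))$, so its formal group law is the Morava law.

By universality [LM, Theorem 1.2.6], $\Omega^*$ has a unique morphism to any oriented cohomology theory. The morphism to the theory just described extends to a degree-preserving $\mathbb Z_{(p)}[v]$-algebra map
$$\mathfrak c\colon k^*(X)\to\mathrm{CH}^*(X)\otimes\mathbb Q[v],\qquad \mathfrak c(\xi_L)=e(c_1(L)). \tag{4}$$
Extending scalars to $R$ gives the character of §1 and of [PS].

## 4. The proof

**Lemma 1.** *If $\beta\in k^d(X)$, then $\mathfrak c(\beta)=\bar\beta+(\text{terms of codimension}\ge d+q-1)$.*

*Proof.* Since $\mathfrak c$ preserves degree, $\mathfrak c(\beta)=\sum_{j\ge0}v^jy_j$ with $y_j\in\mathrm{CH}^{d+j(q-1)}(X)\otimes\mathbb Q$. At $v=0$ we have $\tau=1$. So $\mathfrak c$ modulo $v$ is induced by a morphism from $\Omega^*$ to the usual theory $\mathrm{CH}^*\otimes\mathbb Q$. By uniqueness this is the canonical morphism, and $y_0=\bar\beta$. ∎

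**Lemma 2** (division with remainder). *The $\mathbb Z_{(p)}[v]$-module $k^*(X)$ is generated by $1$, the classes $\xi_L$, and the homogeneous elements of degree at least $2$.*

*Proof.* We show by descending induction on $d$ that every $\alpha\in k^d(X)$ lies in the span of these elements. For $d\ge2$ there is nothing to prove.

Let $d\le1$. The group $\mathrm{CH}^d(X)$ is $\operatorname{Pic}(X)$ if $d=1$, is $\mathbb Z$ if $d=0$, and is zero if $d<0$. Hence $\bar\alpha=\bar\rho$ for some $\rho\in k^d(X)$ of the form $\lambda\xi_L$, $\lambda\cdot1$ or $0$, with $\lambda\in\mathbb Z_{(p)}$. By (3),
$$\alpha=\rho+v\alpha',\qquad \alpha'\in k^{d+q-1}(X).$$
Since $d+q-1>d$, the induction hypothesis applies to $\alpha'$. ∎

**Proof of the theorem.** By Lemma 2, the elements of $K(n)(X)$ are the finite sums
$$\alpha=a+\sum_s r_s\,\xi_{L_s}+\sum_j r'_j\,\beta_j ,$$
where $a,r_s,r'_j\in R$ and each $\beta_j\in k^*(X)$ is homogeneous of degree at least $2$. Put
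$$h_s=c_1(L_s),\qquad x=\sum_s r_sh_s\in S_1,\qquad z=\sum_j r'_j\bar\beta_j\in\bigoplus_{i\ge2}S_i .$$

Since $2+(q-1)>q$, Lemma 1 gives $\mathfrak c(\beta_j)\equiv\bar\beta_j$ modulo codimension greater than $q$. Together with (1) and (4), this yields
$$\mathfrak c(\alpha)\equiv a+x+z-\frac vp\sum_s r_sh_s^q$$
modulo codimension greater than $q$. Writing $z_i$ for the components of $z$, we obtain
$$(\mathfrak c_0,\dots,\mathfrak c_{q-1},\mathfrak b)(\alpha)=(a,\ x,\ z_2,\dots,z_{q-1},\ z_q+\varepsilon),\qquad \varepsilon=\frac vp\Big(x^{[q]}-\sum_s r_sh_s^q\Big).$$
By (2), $\varepsilon\in S_q$. This proves parts 1 and 2.

The elements $a\in S_0$, $x\in S_1$ and $z\in\bigoplus_{i\ge2}S_i$ can be prescribed independently, because $\mathrm{CH}^1(X)=\operatorname{Pic}(X)$ and the reduction map in (3) is onto. Since $\varepsilon$ does not depend on $z$, this proves part 3.

By the definition of $\mathfrak b$,
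$$w(\mathfrak c_1,\dots,\mathfrak c_{q-1},-\mathfrak b)=(\mathfrak c_1,\dots,\mathfrak c_{q-1},-\mathfrak c_q).$$
The right side is additive in $\alpha$. This proves part 4. ∎

The proof also shows what $\mathfrak b$ measures. Suppose that $\alpha\in k^1(X)$ reduces to $c_1(L)$, and divide: $\alpha=\xi_L+v\beta$ with $\beta\in k^q(X)$. Then $\mathfrak c_1(\alpha)=c_1(L)$ and $\mathfrak b(\alpha)=v\bar\beta$. Thus $\mathfrak c_1$ records the remainder, and $\mathfrak b$ records the cycle class of the quotient.

## 5. The two conventions in the statement

This section is not used in the proof. It shows that the formulation in §1 corrects the printed one rather than weakening it. On a projective space, write $\xi=\xi_{\mathcal O(1)}$ and $h=c_1(\mathcal O(1))$.

**The variable $v$.** Let $v$ be a variable and $X=\mathbb P^q$, so that $\mathfrak c(\xi)=h-\frac vph^q$. The expression $\mathfrak c_q+\frac1p\mathfrak c_1^q$ sends $\xi$ to $\frac{1-v}{p}h^q$, which is not in $S$.

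Inserting a factor $v$ is not enough. The expression $\mathfrak c_q+\frac vp\mathfrak c_1^q$ sends $v\xi$ to $\frac{v^{q+1}-v^2}{p}h^q$, which is not in $S$ either. One can set $v=1$, as the computation in [PS] does, or take the power coefficientwise. The theorem covers both choices.

**The length of the Witt vectors.** Let $v=1$. In [PS], the vector in part 4 is followed by an infinite tail of zeros. Take $X=\mathbb P^{q^2}$ and $\alpha=m\xi^q$ with $m\in\mathbb Z$. The resulting vector has $q$-th coordinate $-mh^q$, and all its other coordinates vanish. Its ghost component $w_{q^2}$ equals $\frac1p(-m)^qh^{q^2}$, which is not additive in $m$. So the tail of zeros must be read as truncation.

Alternatively, one may keep the infinite tail and work modulo codimension greater than $q$. For $i>q$, the ghost component $w_i$ of $(\mathfrak c_1,\dots,\mathfrak c_{q-1},-\mathfrak b,0,\dots)$ has codimension $i$ and then vanishes. The proof of part 4 gives this version unchanged.
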